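\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title{Structured Matrix-Vector Multiplication\\ Below the Spanning Tree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast a preprocessed $m\times n$ Boolean matrix of VC-dimension $d$ can be multiplied by a real vector. Anand, van den Brand, and McCarty obtained query time $\tilde O(nm^{1-1/d}+m)$ from a spanning tree on the rows, and asked whether this dependence on $d$ is optimal. We show that the bound can be beaten. For every fixed $d\ge2$ there is a $c>0$ such that, once $n\ge m\,\mathrm{polylog}\,m$, polynomial preprocessing gives query time $O(nm^{1-1/d}/\min\{n/m,m\}^{c})$. This is a polynomial speed-up whenever $n\ge m^{1+\epsilon}$. In the larger range $n\ge m^{2/d}\,\mathrm{polylog}\,m$ we obtain query time $o(nm^{1-1/d})$. In particular, square matrices admit query time $o(n^{2-1/d})$ for every $d\ge3$. For $n\le m^{2/d}$ the old bound is optimal for linear circuits up to a logarithmic factor.

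As an application, for real matrices of bounded Pollard pseudodimension with $T$ values per column, we lower the dependence on $T$ from linear to $T^{1-c}$, and we show that it cannot be made logarithmic.
\end{abstract}

\section{Introduction}

Many iterative algorithms spend their time applying one matrix to a long sequence of vectors, each known only after the previous product has been returned. It is therefore natural to treat multiplication as a data structure problem. We preprocess $\mM\in\{0,1\}^{m\times n}$ once, and must then return $\mM v$ for every query $v\in\R^n$. A counting argument shows that most matrices need $\Omega(mn/\log(mn))$ additions and scalar multiplications per query. A large saving in arithmetic must come from structure in $\mM$.

Anand, van den Brand, and McCarty \cite{ABM} measured this structure by the VC-dimension $d$ of the rows. Their main theorem gives query time $\tilde O(nm^{1-1/d}+m)$ after $\tilde O(mn)$ preprocessing, even if $O(m^{1-1/d})$ entries of each column are corrupted. Their algorithm, which goes back to Bj\"orklund and Lingas \cite{BL}, computes each row from its neighbor in a spanning tree, and the analysis uses Welzl's trees of low crossing number \cite{W,CW}. For fixed $d\geq 2$, Haussler's packing bound \cite{H} removes the logarithms. We call $O(nm^{1-1/d}+m)$ the \emph{spanning tree bound}.

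Whether this bound is optimal was left open in \cite{ABM}. Abboud, Akmal, Safier, and Wallheimer \cite{AASW} recently gave evidence in its favor. Assuming the online matrix-vector (OMv) conjecture \cite{HKNS}, they showed that the exponent for square matrices can drop by at most $O(1/d^2)$. Under the same assumption it cannot drop at all if $d=2$, or if VC-dimension is relaxed to VC-density. They point out that an improvement must use something that distinguishes these two notions. Our proofs do so. We turn any failure to compress the matrix into an actual shattered set of $d+1$ columns.

\subsection{Our Results}

Throughout, $d\ge2$ is fixed. Our data structures are straight-line programs of additions and subtractions, so their answers are exact. Preprocessing takes expected time $O((mn)^{a})$ for an absolute constant $a$.

\begin{theorem}[Wide Matrices]\label{thm:wide}
There are $c,C>0$, depending only on $d$, such that the following holds. If $\mM\in\{0,1\}^{m\times n}$ has VC-dimension at most $d$ and $n\ge m\log^Cm$, then after expected polynomial-time preprocessing we can compute $\mM v$ for any $v\in\R^n$ in time
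\[
O\!\left(\frac{nm^{1-1/d}}{\min\{n/m,\;m\}^{c}}\right).
\]
\end{theorem}

\textbf{Square and Tall Matrices.} A smaller saving holds in a much larger range.

\begin{theorem}[Square and Tall Matrices]\label{thm:square}
There is a $C$, depending only on $d$, such that the following holds. If $\mM\in\{0,1\}^{m\times n}$ has VC-dimension at most $d$ and $n\ge m^{2/d}\log^Cm$, then after expected polynomial-time preprocessing we can compute $\mM v$ for any $v\in\R^n$ in time $o(nm^{1-1/d})$ as $m\to\infty$, uniformly in $n$ and $\mM$. In particular, for $d\ge3$ and $m=n$ the query time is $o(n^{2-1/d})$.
\end{theorem}

\textbf{Lower Bounds.} A standard counting argument, as used for sign rank in \cite{AMY}, complements these results.

\begin{proposition}[Proof in Appendix~\ref{app:lower}]\label{prop:lower}
If $n\le m^{2/d}$, then some $\mM\in\{0,1\}^{m\times n}$ of VC-dimension at most $d$ requires linear circuits of size $\Omega((nm^{1-1/d}+m)/\log m)$, even with arbitrary real coefficients.
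\end{proposition}

For $d=2$ this determines when the exponent of the spanning tree bound can be lowered: it can for $n\ge m^{1+\epsilon}$, and it cannot for $n\le m$. The same count shows that corruptions must be excluded from our theorems. With $m^{1-1/d}$ arbitrary corruptions per column, the bound of \cite{ABM} is optimal for linear circuits up to logarithmic factors.

We do \emph{not} obtain a polynomial saving for square Boolean matrices. For $d\ge3$, circuits of size $n^{2-1/d-\epsilon}$ would imply a case of a conjecture of Janzer and Pohoata \cite{JP} which, to our knowledge, is open (see Appendix~\ref{app:lower}).

\subsection{Applications}

\textbf{Non-Boolean Matrices.} For a real matrix of Pollard pseudodimension $d$ with at most $T$ distinct values per column, the query time in \cite{ABM} is $\tilde O(Tnm^{1-1/d}+m)$. The authors suggested that the factor $T$ is suboptimal and should be logarithmic. We confirm the first suggestion and refute the second for linear circuits. Here the polynomial saving does apply to square matrices.

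\begin{corollary}[Proof in Appendix~\ref{app:lower}]\label{cor:pollard}
There is a $c>0$, depending only on $d$, such that the following holds for $T\le m\le n$. If $\mM\in\R^{m\times n}$ has pseudodimension at most $d$ and at most $T$ distinct values per column, then after expected polynomial-time preprocessing we can compute $\mM v$ in time $\tilde O(T^{1-c}nm^{1-1/d})$. On the other hand, some such matrix of pseudodimension at most $1$ requires linear circuits of size $Tn/2$.
\end{corollary}

\textbf{Transposed Matrices.} Reversing a linear circuit for $\mM$ gives one for $\mM^\top$ with $O(m+n)$ extra gates. Both theorems therefore hold for the products $\mM^\top u$ as well.

\subsection{Further Related Work}

\textbf{Structured multiplication.} Cardinal, McCarty, and Yuditsky \cite{CMY} recover the spanning tree bound, up to logarithms, from biclique decompositions. Near-linear query time is known under stronger hypotheses, such as bounded twin-width \cite{KLO} and linear neighborhood complexity \cite{BDPST}. For very wide matrices one can use a spanning tree on the columns instead \cite{ABM}. Its weight is governed by the dual shatter exponent, which can be as large as $2^d-1$, so its guarantee helps only when $n>m^{(2^d-1)/d}$. For $d=2$ the largest dual exponent is exactly $3$, by Keevash, Leader, Long, and Wagner \cite{KLLW}, and the threshold is $n=m^{3/2}$. Our compression step merges identical columns, as in the Four Russians and Mailman methods \cite{LZ}.

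\textbf{Extremal graph theory.} The closest earlier result is that of Janzer and Pohoata \cite{JP}: for $d\ge3$, a $K_{k,k}$-free bipartite graph of VC-dimension $d$ has $o(n^{2-1/d})$ edges. From them, and from Sudakov and Tomon \cite{ST}, we borrow the use of a common neighbor for the all-ones pattern and the combination of Ramsey's theorem with hypergraph removal. Our matrices may be dense and contain large bicliques, so the sparse structure must first be extracted. The proof of Theorem~\ref{thm:wide} descends through neighborhoods in the spirit of the Erd\H{o}s--Simonovits reduction \cite{ES}. It ends with a local density argument like that of Conlon and Lee \cite{CL}.

\section{Preliminaries}

\textbf{Notation.} We write $y$ for rows and $x,z$ for columns. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$, and $\tilde O(\cdot)$ hides polylogarithmic factors. A \emph{circuit} for $\mM$ computes $\mM v$ from the entries of $v$ and the constant $0$ by additions and subtractions. A \emph{linear circuit} may use gates $\alpha u+\beta u'$ with any real $\alpha,\beta$. The size is the number of gates plus the number of outputs.

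\textbf{VC-Dimension.} A set of rows \emph{shatters} a tuple of $j$ columns if it realizes all $2^j$ patterns on them. The VC-dimension of $\mM$ is the largest length of a tuple that its rows shatter. We use three classical facts about a Boolean matrix with $N$ columns and VC-dimension at most $e$.
\begin{itemize}
\item It has at most $(N+1)^e$ distinct rows (Sauer and Shelah \cite{Sa,Sh}).
\item Its transpose has VC-dimension less than $2^{e+1}$ (Assouad \cite{As}). We put $d^*=2^{d+1}$.
\item A set of rows at pairwise Hamming distance at least $\delta N$ has size $O_e(\delta^{-e})$ (Haussler \cite{H}). So for $e=d$ there is a constant $C_0$ such that among any $r\ge2$ rows, two differ in at most $C_0Nr^{-1/d}$ columns.
\end{itemize}
Repeatedly removing one row of a closest pair, and computing it from the other, gives the spanning tree bound.

\begin{lemma}\label{lem:basic}
For an $r\times N$ Boolean matrix of VC-dimension at most $d$, we can find in polynomial time a circuit of size $O(Nr^{1-1/d}+r)$.
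\end{lemma}

\textbf{Hypergraphs.} We use Ramsey's theorem and the hypergraph removal lemma \cite{G,NRS}. A \emph{simplex} in a $d$-uniform hypergraph is a set of $d+1$ vertices all of whose $d$-subsets are edges. The removal lemma says that for every $\beta>0$ there is a $\delta>0$ such that, if the hypergraph has $N$ vertices and fewer than $\delta N^{d+1}$ simplices, then deleting at most $\beta N^d$ edges destroys all simplices.

\textbf{Parameters.} We may assume that $m$ is larger than a constant depending on $d$. Put $q=m^{1/d}$, so that the spanning tree bound reads $mn/q$. We aim to save a factor $K$, and we use an auxiliary parameter $\lambda$, where
\begin{equation}\label{eq:param}
3\ln m\le\lambda\le q^{1/6},\qquad 1\le K\le\lambda^{\gamma}.
\end{equation}
Here $\gamma=\gamma(d)\le1/2$ is a small positive constant. A quantity is \emph{negligible} if it is at most $CK^C\lambda^{-1/C}$, and \emph{substantial} if it is at least $C^{-1}K^{-C}$, where $C$ depends only on $d$ and may change from one use to the next. Only boundedly many such constants occur, and none depends on $\gamma$. We choose $\gamma$ last, so that every negligible quantity below is much smaller than every substantial one.

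\section{Multiplying Below the Spanning Tree Bound}

We split the columns into blocks. Within a block, each row is computed from a nearby row by a list of corrections, and rows whose corrections overlap share partial sums. If this fails to save a factor $K$, many rows are left with corrections that they hardly share. We show that $d$ random columns from such a list are shattered by rows close to its owner.

We then look for $d+1$ columns such that any $d$ of them are shattered by rows that vanish on the remaining one. This gives every pattern except all-ones. If the block lies inside the support of a row, that pattern occurs too, which is a contradiction.

\subsection{Compressing a Block}

Call a Boolean matrix \emph{sparse} if it has at most $m$ rows, VC-dimension at most $d$, and at most $m/\lambda^2$ ones in each column. A \emph{block} is a set of at least $q\lambda^{C_1}$ of its columns, where $C_1=20d^*+13$. For a block $B$ we write
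\[
N=|B|,\qquad \tau=N/q,\qquad w=\lceil\tau/K\rceil,\qquad k=\lceil q/\lambda^4\rceil .
\]
Let $\langle u\rangle$ denote $u$ if $u\ge\tau/\lambda^6$, and $0$ otherwise.

\begin{definition}[Certificate]
Let $A\subseteq B$ with $|A|\le k$. Group the rows into \emph{classes} by their pattern on $A$, and choose a \emph{center} row in each class. Let $D_y\subseteq B$ be the set of columns where $y$ differs from its center. A \emph{certificate} for $B$ consists of these data, a bit $b$, a set $G$ of at least $m/K^2$ rows, and sets $E_y\subseteq D_y$ for $y\in G$, such that:
\begin{itemize}
\item[(C1)] Every row whose class meets $G$ has at most $2N/\lambda$ ones in $B$.
\item[(C2)] For $y\in G$ we have $|E_y|=w$, and $\mM_{yx}=b$ for all $x\in E_y$. Each column lies in at most $K^2m/q$ of the sets $E_y$.
\item[(C3)] For every $y'\in G$,
\[
\sum_{y\in G}\langle|E_y\cap D_{y'}|\rangle\le K^2\lambda^5\tau,\qquad
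\sum_{y\in G}\langle|E_y\cap E_{y'}|\rangle\le K^3\tau .
\]
\end{itemize}
\end{definition}

\begin{lemma}[Proof in Appendix~\ref{app:block}]\label{lem:block}
Given a block $B$ of a sparse matrix, we can find in expected polynomial time either a circuit of size $O(m|B|/(qK))$ for the submatrix on $B$, or a certificate for $B$.
\end{lemma}

We call $B$ \emph{cheap} or \emph{certified} according to the outcome. It suffices to find one cheap block at a time.

\begin{lemma}\label{lem:reduce}
Let $N_0=\lceil n/(q\lambda^{2d^*+1})\rceil$, and assume $N_0\ge q\lambda^{C_1}$. Suppose that we can find a cheap block, in expected polynomial time, in every sparse matrix that has $N_0$ columns and an all-ones row. Then for every $\mM\in\{0,1\}^{m\times n}$ of VC-dimension at most $d$ we can find a circuit of size $O(mn/(qK))$ in expected polynomial time.
\end{lemma}

\begin{proof}
Take a maximal set of \emph{reference} columns at pairwise Hamming distance more than $m/\lambda^2$. By the bounds of Assouad and Haussler, it has $O(\lambda^{2d^*})$ members. Assign each column to a reference column within distance $m/\lambda^2$.

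Consider the group of columns assigned to $x^*$. The rows with $\mM_{yx^*}=0$ form a sparse matrix on this group. The rows with $\mM_{yx^*}=1$ form another after all their entries are complemented. We undo the complementation by subtracting from the sum of $v$ over the group. So, at cost $O(n+m\lambda^{2d^*})$, it remains to treat $O(\lambda^{2d^*})$ sparse matrices with $2n$ columns in total.

In each of them, as long as some row has $N_0$ ones in the remaining columns, find a cheap block among those $N_0$ columns and remove it. The circuits for these blocks have total size $O(mn/(qK))$. This absorbs the cost $O(m)$ per block of adding up their outputs. When the process stops, each row has fewer than $N_0$ ones left, and we sum these directly. That costs $O(\lambda^{2d^*}mN_0)=O(mn/(q\lambda))$ in total.
\end{proof}

\subsection{Local Shattering in Certified Blocks}

In this subsection and the next, $\mM$ is sparse. A \emph{system} is a list of $h\le d$ certified blocks of the same size $N$. Let $U$ be their disjoint union, with a separate copy of a column for each block containing it. For a system, $G$ is the intersection of the sets $G$ of its blocks, and $E_y,D_y\subseteq U$ are the unions of the corresponding sets. Thus $|E_y|=hw$ for $y\in G$. A \emph{cell} is a maximal set of rows that lie in the same class in every block. If $y\in G$ and $y'$ lie in one cell and $x\in E_y$, then
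\begin{equation}\label{eq:agree}
\mM_{y'x}=\mM_{yx}\iff x\in D_{y'} .
\end{equation}

The next count uses the VC-dimension in a way that VC-density would not allow.

\begin{lemma}\label{lem:cells}
For $0\le j\le d$, a given $j$-tuple $S$ of columns is shattered by at most $(hk+1)^{d-j}$ cells.
\end{lemma}

\begin{proof}
A cell is specified by a pattern on the union of the $h$ sets $A$. If the patterns of the cells that shatter $S$ shatter a set $A'$, then $\mM$ shatters $A'$ and $S$ jointly. Hence $|A'|\le d-j$, and the Sauer--Shelah bound applies.
\end{proof}

Call $(y,y')\in G^2$ \emph{close} if $|E_y\cap D_{y'}|\ge hw/\lambda$. A close pair has overlap at least $w/\lambda\ge\tau/\lambda^6$ in some block. By (C3) there are therefore $O(mK^3\lambda^6)$ close pairs. Now sum the overlaps of close pairs block by block. Use (C3) for those of size at least $\tau/\lambda^6$, and the number of close pairs for the rest. This gives
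\begin{equation}\label{eq:close}
\sum_{(y,y')\text{ close}}\frac{|E_y\cap E_{y'}|}{hw}=O(mK^4),\qquad
\sum_{(y,y')\text{ close}}\frac{|E_y\cap D_{y'}|}{hw}=O(mK^4\lambda^5).
\end{equation}

For a tuple $S$ in $E_y$, let $Y(y,S)$ be the set of $y'\in G$ in the cell of $y$ with $S\subseteq E_{y'}$. It contains $y$. The \emph{faces} of a $(d+1)$-tuple are its $d$-subtuples.

\begin{definition}[Private and Typical Tuples]
A $d$-tuple $S$ in $E_y$ is \emph{private to $y$} if the cell of $y$ shatters $S$ and $(y,y')$ is close for all $y'\in Y(y,S)$. It is \emph{covered} if it is private to some row. A tuple $(x_1,\dots,x_{d+1})$ in $E_y$ is \emph{typical for $y$} if, for every $I\subseteq[d+1]$ such that $x_I=(x_i)_{i\in I}$ is not a private face, some row agrees with $y$ at exactly the positions in $I$.
\end{definition}

These notions do not depend on the order of the tuple. We consider the experiment that draws $y\in[m]$ uniformly, \emph{aborts} unless $y\in G$, and then draws $x_1,x_2,\dots$ independently and uniformly from $E_y$. Events never include aborted runs, and we do not renormalize.

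\begin{lemma}\label{lem:typical}
The probability that $(x_1,\dots,x_{d+1})$ is not typical for $y$ is negligible.
\end{lemma}

\begin{proof}
We prove two statements by a joint induction on $j$.
\begin{itemize}
\item[$(\mathrm A_j)$] For $j\le d$: the probability that the cell of $y$ fails to shatter $S=(x_1,\dots,x_j)$ is negligible.
\item[$(\mathrm B_j)$] For $j\le d-1$: if $y'$ is uniform in $Y(y,S)$, the probability that $x_{j+1}\in D_{y'}$ is negligible.
\end{itemize}
Assume $(\mathrm B_i)$ for all $i<j$. For each $I\subsetneq[j]$ draw $y'\in Y(y,x_I)$. By \eqref{eq:agree} and symmetry, $y'$ agrees with $y$ on $S$ at exactly the positions in $I$, except with negligible probability. The row $y$ supplies the last pattern. This proves $(\mathrm A_j)$.

For $(\mathrm B_j)$, put $\nu=\lambda^7$ if $j=0$, and $\nu=\lambda$ otherwise. By Lemma~\ref{lem:cells}, the probability that the cell shatters $S$ and $|Y(y,S)|\le\nu$ is at most
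\[
\frac{(hN)^j(hk+1)^{d-j}\,\nu}{m(hw)^j}=O\big(K^j\nu\lambda^{-4(d-j)}\big),
\]
where we used $N/w\le qK$ and $m=q^d$. This is negligible. By $(\mathrm A_j)$, so is the probability that $|Y(y,S)|\le\nu$. The probability that $|Y(y,S)|>\nu$, that $(y,y')$ is close, and that $x_{j+1}\in D_{y'}$ is at most
\[
\frac1{m\nu}\sum_{(y,y')\text{ close}}\left(\frac{|E_y\cap E_{y'}|}{hw}\right)^{j}\frac{|E_y\cap D_{y'}|}{hw}.
\]
By \eqref{eq:close} this is $O(K^4\lambda^5/\nu)$ for $j=0$ and $O(K^4/\nu)$ for $j\ge1$, which is negligible in both cases. Finally, if $(y,y')$ is not close, the fresh point $x_{j+1}$ lies in $D_{y'}$ with probability at most $1/\lambda$. This proves $(\mathrm B_j)$.

Now consider $I\subseteq[d+1]$. For $|I|\le d-1$ the required row comes from $(\mathrm B_{|I|})$, and for $|I|=d+1$ it is $y$. Let $|I|=d$. By $(\mathrm A_d)$ we may assume that the cell shatters $x_I$. If $x_I$ is not private, choose $y'\in Y(y,x_I)$ with $(y,y')$ not close, as a function of $y$ and $x_I$. The remaining point lies in $D_{y'}$ with probability at most $1/\lambda$.
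\end{proof}

Private tuples cannot concentrate on a small part of $U^d$.

\begin{lemma}\label{lem:spread}
Let $f(S)=|U|^d\Pr[(x_1,\dots,x_d)=S\text{ and $S$ is private to }y]$. For uniform $S\in U^d$ we have $\E f(S)^2=O(K^{d+4})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cells}, at most one cell shatters $S$. So if $S$ is private to both $y$ and $y'$, they share a cell and $(y,y')$ is close. By \eqref{eq:close},
\[
\E f(S)^2\le\frac{(hN)^d}{m^2(hw)^d}\sum_{(y,y')\text{ close}}\left(\frac{|E_y\cap E_{y'}|}{hw}\right)^d\le\frac{(qK)^d}{m^2}\,O(mK^4).\qedhere
\]
\end{proof}

By Cauchy--Schwarz, the probability that $(x_1,\dots,x_d)$ is private and lies in a given set of density $\beta$ is $O(K^{O(1)}\sqrt\beta)$. Lemmas~\ref{lem:typical} and~\ref{lem:spread} remain true if each $x_i$ is drawn from the part of $E_y$ in a prescribed block, since this conditions on an event of constant probability.

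\begin{lemma}\label{lem:single}
In a system consisting of one block, the probability that all faces of $(x_1,\dots,x_{d+1})$ are private to $y$ is $\Omega(K^{-2})$. Moreover, every certificate has $b=1$.
\end{lemma}

\begin{proof}
Draw $x_1,\dots,x_t$ for a large constant $t$. With probability at least $K^{-2}/2$, all $(d+1)$-subtuples are typical. A typical tuple with no private face would be shattered. So, by Ramsey's theorem, some $(d+1)$-subtuple has only private faces. The first claim follows by symmetry and a union bound.

Suppose that $b=0$. For each column $x$ that lies in some $E_y$, let $\rho(x)$ be the center of one such $y$. This row has a one at $x$, and at most $2N/\lambda$ ones in the block. Any two positions lie in a common face. By Lemma~\ref{lem:spread}, it is therefore negligibly likely that all faces are private and $\mM_{\rho(x_i)x_{i'}}=1$ for some $i\ne i'$. Hence there is a typical tuple on which each $\rho(x_i)$ has its only one at $x_i$. As $y$ vanishes on the tuple, these are precisely the patterns that typicality might not supply. So the tuple is shattered, a contradiction.
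\end{proof}

\subsection{Existence of Cheap Blocks}

\begin{proposition}\label{prop:removal}
For every fixed $K$ and all sufficiently large $m$, a block on which some row is all ones has no certificate.
\end{proposition}

\begin{proof}
Suppose that such a block $B$ is certified, and let $H$ be the $d$-uniform hypergraph of covered tuples on $B$. Suppose that deleting $\beta N^d$ edges destroys all simplices of $H$. Then every tuple with only private faces has a deleted face. Lemmas~\ref{lem:spread} and~\ref{lem:single} give $\Omega(K^{-2})\le O(K^{O(1)}\sqrt\beta)$, so $\beta$ is bounded below in terms of $K$ and $d$. By the removal lemma, $H$ has at least $\delta N^{d+1}$ simplices, where $\delta=\delta(K,d)>0$.

For each edge, fix $2^d$ rows that shatter it, taken from a cell that meets $G$. By (C1), there are $O(N^{d+1}/\lambda)$ pairs consisting of an edge and a column at which one of these rows has a one. Since $\lambda\ge3\ln m$, for large $m$ some simplex contains no such pair. On this simplex, every pattern that contains a zero is realized. The all-ones row supplies the last pattern, so $d+1$ columns are shattered, a contradiction.
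\end{proof}

The removal lemma permits only a very slowly growing $K$. With more columns we can avoid it. We pass $d-2$ times from a certified block to one of its sets $E_y$, losing a factor of $qK$ in width each time. Each step supplies one face of the simplex. The last three faces then form a triangle in a graph, where polynomial bounds are available.

\begin{proposition}[Proof in Appendix~\ref{app:descent}]\label{prop:descent}
In a sparse matrix with an all-ones row and at least $q\lambda^{C_1}(qK)^{d-2}$ columns, we can find a cheap block in expected polynomial time.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Put $C_2=C_1+2d^*+d$, and take $\lambda=\min\{n/m,m\}^{1/C_2}$ and $K=\lambda^\gamma$. With $C=C_2+1$, condition \eqref{eq:param} holds for large $m$. Since $n\ge q^d\lambda^{C_2}$, the number $N_0$ in Lemma~\ref{lem:reduce} is at least $q\lambda^{C_1}(qK)^{d-2}$. That lemma and Proposition~\ref{prop:descent} give a circuit of size $O(mn/(qK))$. This is the claim, with $c=\gamma/C_2$.
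\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Take $\lambda=3\ln m$ and $C=C_2+1$, so that $N_0\ge q\lambda^{C_1}$. For each integer $1\le K\le\lambda^\gamma$, run Lemma~\ref{lem:reduce}, applying Lemma~\ref{lem:block} to all $N_0$ columns whenever a cheap block is needed. Abandon the run if a certificate appears. Keep the smallest of the resulting circuits and that of Lemma~\ref{lem:basic}. By Proposition~\ref{prop:removal}, the run for any fixed $K$ succeeds once $m$ is large, and its circuit has size $O(mn/(qK))$.
\end{proof}

\section{Conclusion}

For matrices of VC-dimension $d$, the spanning tree bound is optimal for linear circuits, up to a logarithmic factor, when $n\le m^{2/d}$. It can be beaten once $n$ exceeds $m^{2/d}$ by a polylogarithmic factor. It can be beaten polynomially once $n$ exceeds $m$ by a polynomial factor.

\textbf{Limitations.} The statement one would most like is a polynomial saving for all $n\ge m^{2/d+\epsilon}$. We prove it for $d=2$. For $d\ge3$ and $m^{2/d+\epsilon}\le n\le m$, which includes square matrices, our saving is unbounded but extremely small. The constant $c$ is also very small, and our preprocessing is polynomial, whereas that of \cite{ABM} is near-linear. We make no claim of practical speed-ups.

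\begin{thebibliography}{99}\small
\bibitem{AASW} A. Abboud, S. Akmal, R. Safier, N. Wallheimer. Lower bounds for structured OMv, APSP, and triangle detection. arXiv:2611.39095, 2026.
\bibitem{AMY} N. Alon, S. Moran, A. Yehudayoff. Sign rank versus VC dimension. COLT 2016.
\bibitem{ABM} E. Anand, J. van den Brand, R. McCarty. The structural complexity of matrix-vector multiplication. NeurIPS 2025. arXiv:2502.21240.
\bibitem{As} P. Assouad. Densit\'e et dimension. \emph{Ann. Inst. Fourier} 33, 1983.
\bibitem{BL} A. Bj\"orklund, A. Lingas. Fast Boolean matrix multiplication for highly clustered data. WADS 2001.
\bibitem{BDPST} \'E. Bonnet, J. Duron, M. Pilipczuk, M. Soko{\l}owski, S. Toru\'nczyk. Time-optimal APSP and matrix multiplication in classes of linear neighborhood complexity. arXiv:2608.25212, 2026.
\bibitem{CMY} J. Cardinal, R. McCarty, Y. Yuditsky. Biclique decompositions from Welzl orders. arXiv:2606.09785, 2026.
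\bibitem{CW} B. Chazelle, E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{CL} D. Conlon, J. Lee. On the extremal number of subdivisions. \emph{Int. Math. Res. Not.}, 2021.
\bibitem{ES} P. Erd\H{o}s, M. Simonovits. Some extremal problems in graph theory. \emph{Colloq. Math. Soc. J\'anos Bolyai} 4, 1970.
\bibitem{G} W. T. Gowers. Hypergraph regularity and the multidimensional Szemer\'edi theorem. \emph{Ann. of Math.} 166, 2007.
\bibitem{H} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik-Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.
\bibitem{HKNS} M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
\bibitem{JP} O. Janzer, C. Pohoata. On the Zarankiewicz problem for graphs with bounded VC-dimension. \emph{Combinatorica} 44, 2024.
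\bibitem{KLLW} P. Keevash, I. Leader, J. Long, A. Z. Wagner. The extremal number of Venn diagrams. arXiv:1911.00487, 2019.
\bibitem{KLO} L. Kozma, J. Lee, M. Opler. Fast and simple multiplication of bounded twin-width matrices. arXiv:2602.20023, 2026.
\bibitem{LZ} E. Liberty, S. W. Zucker. The Mailman algorithm: a note on matrix-vector multiplication. \emph{Inform. Process. Lett.} 109, 2009.
\bibitem{NRS} B. Nagle, V. R\"odl, M. Schacht. The counting lemma for regular $k$-uniform hypergraphs. \emph{Random Structures Algorithms} 28, 2006.
\bibitem{RBG} L. R\'onyai, L. Babai, M. K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14, 2001.
\bibitem{Sa} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13, 1972.
\bibitem{Sh} S. Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41, 1972.
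\bibitem{ST} B. Sudakov, I. Tomon. Tur\'an number of bipartite graphs with no $K_{t,t}$. \emph{Proc. Amer. Math. Soc.} 148, 2020.
\bibitem{W} E. Welzl. Partition trees for triangle counting and other range searching problems. SoCG 1988.
\end{thebibliography}

\appendix

\section{The Block Data Structure}\label{app:block}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Distances between rows are measured on $B$. Our budget is $O(m\tau/K)$.

\textbf{Paths.} Start with each row as a one-vertex path. While more than $m/K^2$ paths remain, pick one endpoint of each, and join the two closest of these endpoints by an edge. By Haussler's bound, every edge joins rows at distance at most $C_0K^{2/d}\tau\le C_0K\tau$.

Call a column \emph{busy} if more than $K^2m/q$ edges join rows that differ in it. There are at most $C_0N/K$ busy columns, so Lemma~\ref{lem:basic} treats them within budget. Let $B'$ consist of the other columns. The same lemma computes one row of each path on $B'$, at cost $O(N(m/K^2)^{1-1/d}+m)=O(m\tau/K)$. It remains to compute, for each edge $yy'$, the difference $\sum_{x\in B'}(\mM_{yx}-\mM_{y'x})v_x$.

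\textbf{Classes.} Let $A$ consist of $k$ independent uniform columns of $B$. Two rows at distance more than $\lambda^5\tau$ agree on $A$ with probability at most $e^{-\lambda}\le m^{-3}$. The expected number of edges whose endpoints disagree on $A$ is at most $mkC_0K/q\le m/(4\lambda)$. So after $O(1)$ trials in expectation, every class has diameter at most $\lambda^5\tau$, and at most $m/\lambda$ edges join different classes. Choose the centers arbitrarily. Then $|D_y|\le\lambda^5\tau$ for all $y$.

By sparsity, at most $m/\lambda$ rows have more than $N/\lambda$ ones in $B$. Call an edge \emph{bad} if it touches such a row or joins different classes, and \emph{good} otherwise. We compute the at most $3m/\lambda$ bad edges directly, at cost $O(mK\tau/\lambda)=O(m\tau/K)$.

\textbf{Corrections.} Let $F_y$ be the set of $x\in D_y\cap B'$ at which $y$ differs from a neighbor along a good edge. Then $|F_y|\le2C_0K\tau$. If the endpoints of a good edge $yy'$ differ at $x\in B'$, then $x$ lies in exactly one of $D_y,D_{y'}$, and hence in exactly one of $F_y,F_{y'}$. The difference along this edge is therefore $\sigma(y,y')-\sigma(y',y)$, where
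\[
\sigma(y,y')=\sum_{x\in F_y}(\mM_{yx}-\mM_{y'x})v_x .
\]
Each row has at most two such sums. Each column lies in at most $K^2m/q$ sets $F_y$.

\textbf{Sharing.} We maintain the set $R_y\subseteq F_y$ of terms not yet summed, starting from $R_y=F_y$. A \emph{piece} is a set $D_{y'}$, with \emph{quota} $K^2\lambda^5\tau$, or a set $F_{y'}$, with quota $K^3\tau$. While some piece $P$ has $\sum_y\langle|R_y\cap P|\rangle$ at least its quota, take a minimal set $Y$ of rows for which this sum reaches the quota. For each $y\in Y$, compute the contribution of $R_y\cap P$ to the sums $\sigma(y,\cdot)$, and replace $R_y$ by $R_y\setminus P$.

To bound the cost of such a step, note that each $y\in Y$ loses at least $\tau/\lambda^6$ elements. So $|Y|\le K^2\lambda^{11}+1\le\lambda^{13}$, and each row takes part in at most $2C_0K\lambda^6\le\lambda^7$ steps. For $x\in B'$, membership in a piece is determined by the entries of column $x$ in at most four rows: a row, its center, and its two neighbors. The current $R_y$ is $F_y$ with at most $\lambda^7$ pieces removed. Hence the coefficients of $v_x$ in all the required contributions are determined by the entries of $x$ in $O(\lambda^{20})$ rows.

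By the bounds of Assouad and of Sauer and Shelah, the columns of $P\cap B'$ have $O(\lambda^{20d^*})$ different patterns on these rows. We sum $v$ over the columns with each pattern, and obtain each contribution as a signed sum of the results. This costs $O(|P|+\lambda^{20d^*+13})=O(|P|+\tau)$, which is $O(1/K^2)$ times the quota. The step lowers $\sum_y|R_y|$ by at least the quota, and this sum starts at $O(mK\tau)$. All steps together therefore cost $O(m\tau/K)$.

\textbf{Outcome.} If at the end fewer than $2m/K^2$ rows have $|R_y|\ge2w$, then $\sum_y|R_y|=O(m\tau/K)$. We sum these terms directly and return the circuit.

Otherwise, each such row is constant on some $E_y\subseteq R_y$ of size $w$. At least $m/K^2$ of them share the same constant $b$, and these form $G$. Property (C2) is clear. Property (C3) follows from the stopping condition, because $E_y\subseteq R_y$ and $E_{y'}\subseteq F_{y'}$. A row of $G$ lies on a good edge, so it has at most $N/\lambda$ ones. Its class has diameter at most $\lambda^5\tau\le N/\lambda$, which gives (C1).
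\end{proof}

\section{Cheap Blocks in Wide Matrices}\label{app:descent}

We prove Proposition~\ref{prop:descent}. Put $s=d-2$, and let $y_*$ be the all-ones row. For the analysis, fix in advance an outcome of Lemma~\ref{lem:block} for every block.

Let $B(\,)$ be the set of all columns. For $l\le s$, suppose that $B(y_1,\dots,y_l)$ is certified and that $y_{l+1}$ lies in its set $G$. We then define $B(y_1,\dots,y_{l+1})$ to be its set $E_{y_{l+1}}$. In all other cases this set is undefined. The sets at depth $l$ have a common size $N_l$, with $N_{l+1}=\lceil N_l/(qK)\rceil$. So those at depth at most $s$ are large enough to be blocks.

The algorithm walks down from $B(\,)$, each time choosing a uniform row of $G$. It stops if it meets a cheap block at depth at most $s$, and restarts otherwise. We show that a walk succeeds with probability at least $1/2$. Suppose not. Then $B(y_1,\dots,y_{s+1})$ is defined for at least a $\frac12K^{-2(s+1)}$ fraction of all sequences in $[m]^{s+1}$. We will find $d+1$ shattered columns.

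\subsection{A Random Configuration}

Draw $y_1,\dots,y_{s+1},\tilde y_1,\dots,\tilde y_s\in[m]$ independently and uniformly. Let $B_l^0=B(y_1,\dots,y_l)$. For $1\le j\le s$, define $B_l^j$ in the same way with $y_j$ replaced by $\tilde y_j$. Thus $B_l^j=B_l^0$ when $l<j$. Let $\cD_l$ be the event that all the sets $B_l^j$ are defined.

Apply Cauchy--Schwarz once for each $j\le s$. With probability at least $(\frac12K^{-2(s+1)})^{2^s}$, all $2^s$ sequences obtained by choosing between $y_j$ and $\tilde y_j$ define sets at depth $s+1$. In particular, $\Pr[\cD_{s+1}]$ is substantial.

Let $t=t(d)$ be a large constant. For $0\le l\le s+1$, let $\Pr_l$ refer to the experiment that draws the rows, aborts unless $\cD_l$ holds, and then draws independent uniform \emph{points}
\[
z_j\in B_l^j\quad(1\le j\le s),\qquad x_1,\dots,x_t\in B_l^0 .
\]
A \emph{set of points} means a set of these $s+t$ variables. If $B_l^0,\dots,B_l^l$ are all certified, they form a system $\cU_l$. The words \emph{private to $y_l$} and \emph{typical for $y_l$} refer to $\cU_{l-1}$. They apply to points other than $z_l$, each regarded as an element of the block at depth $l-1$ on its own branch.

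Let $1\le l\le s$, and fix the rows of index less than $l$ so that $\cU_{l-1}$ exists. Then $\Pr_l$ has two independent parts.
\begin{itemize}
\item[(i)] The row $y_l$ and all points other than $z_l$ follow the experiment of Lemmas~\ref{lem:typical} and~\ref{lem:spread} in $\cU_{l-1}$, with prescribed blocks.
\item[(ii)] The point $z_l$ is uniform in the set $E_{\tilde y_l}$ of $B_{l-1}^0$. By (C2), it takes any given value with probability at most $K^3/N_{l-1}$.
\end{itemize}
Statement (i) also holds for $l=s+1$, with all points.

Let $Q$ be a set of $d+1$ points that contains $z_{l+1},\dots,z_s$. Call $Q$ \emph{$l$-clear} if $Q\setminus\{z_i\}$ is private to $y_i$ for all $l<i\le s$.

\begin{lemma}\label{lem:transfer}
Let $l\le s$, let $Q$ be as above, and let $\cE$ be an event determined by the points of $Q$ and the rows of index at most $l$. If $\Pr_l[\cE]$ is negligible, then so is $\Pr_s[\cE\text{ and $Q$ is $l$-clear}]$.
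\end{lemma}

\begin{proof}
Let $l<i\le s$, and let $\cE'$ be determined by $Q$ and the rows of index less than $i$. Fix those rows. Under $\Pr_{i-1}$, the points of $Q$ are uniform on a product of blocks. Under $\Pr_i$, restricted to the event that $Q\setminus\{z_i\}$ is private to $y_i$, they have a density on this product. By (i), (ii), and Lemma~\ref{lem:spread}, the $L^2$ norm of this density is $O(K^{O(1)})$. Cauchy--Schwarz, followed by Jensen's inequality over the fixed rows, gives
\[
\Pr\nolimits_i[\cE'\text{ and $Q\setminus\{z_i\}$ is private to }y_i]\le O(K^{O(1)})\,\Pr\nolimits_{i-1}[\cE']^{1/2}.
\]
The event on the left is determined by $Q$ and the rows of index at most $i$. So we can apply this inequality for $i=l+1,\dots,s$ in turn.
\end{proof}

Call an outcome \emph{separated} if $\mM_{y_jz_j}=0$ for all $j\le s$. The point $z_j$ is generated without using $y_j$, and each column has at most $m/\lambda^2$ ones. So under both $\Pr_s$ and $\Pr_{s+1}$, the probability of an outcome that is not separated is at most $s/\lambda^2$.

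\begin{lemma}\label{lem:someprivate}
Consider a separated outcome of $\Pr_s$ with $l\le s$, or of $\Pr_{s+1}$ with $l=s+1$. If a set $Q$ of $d+1$ points is typical for $y_l$, then $Q\setminus\{x_i\}$ is private to $y_l$ for some $x_i\in Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:single}, all certificates have $b=1$. So $y_l$ is all ones on $Q$, and $y_j$ has a one at every point other than $z_j$. Suppose that no face $Q\setminus\{x_i\}$ is private. Then typicality supplies every pattern on $Q$, except possibly those with a single zero at some $z_j$. The row $y_j$ supplies that pattern. So $Q$ is shattered, a contradiction.
\end{proof}

\subsection{Cliques at the Last Level}

Write $z=(z_1,\dots,z_s)$ and $X=B_s^0$. Call $x,x'\in X$ \emph{adjacent} if $\cU_s$ exists and $(z,x,x')$ is covered in it.

\begin{lemma}\label{lem:clique}
Under $\Pr_s$, the probability that $x_1,\dots,x_t$ are pairwise adjacent is substantial.
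\end{lemma}

\begin{proof}
Let $\omega$ consist of $z$ and the rows of index at most $s$. Expectations over $\omega$ refer to $\Pr_s$. Put $N=N_s$, $w=N_{s+1}$, and $\kappa=(N/w)^s/m$. Let $Y$ be the set of rows $y$ in the set $G$ of $\cU_s$ for which $z$ lies in $E_y$. If $\cU_s$ does not exist, let $Y=\emptyset$. We obtain $\Pr_{s+1}$ by drawing $\omega$, giving weight $\kappa$ to each choice of $y_{s+1}\in Y$, and drawing the $x_i$ from $E_{y_{s+1}}\cap X$.

Define the following functions of $\omega$:
\begin{align*}
a&=\kappa|Y|,\\
\eta&=\kappa\sum_{y\in Y}\ \Pr_{x_1,x_2,x_3\in E_y\cap X}\big[\text{no $(z,x_i,x_{i'})$ with $i\neq i'$ is private to $y$}\big],\\
\phi(x,x')&=\kappa(N/w)^2\,\big|\{y\in Y:(z,x,x')\text{ is private to }y\}\big| .
\end{align*}
Let $\Phi$ be the $L^2$ norm of $\phi$ under the uniform measure on $X^2$. Then $\alpha=\E a=\Pr[\cD_{s+1}]$ is substantial. By Lemmas~\ref{lem:typical} and~\ref{lem:someprivate}, $\E\eta$ is negligible. By Lemma~\ref{lem:spread}, $\E\Phi^2=O(K^{O(1)})$.

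For $X'\subseteq X$, put $\pi_y=|E_y\cap X'|/w$, and let $e(X')N^2$ be the number of ordered adjacent pairs in $X'$. A triple from $E_y\cap X'$ either contributes to $\eta$ or contains a pair counted by $\phi$. Since $\phi$ is supported on adjacent pairs, Cauchy--Schwarz gives
\begin{equation}\label{eq:dense}
\kappa\sum_{y\in Y}\pi_y^3\le\eta+3\Phi\sqrt{e(X')} .
\end{equation}

Taking $X'=X$ shows that $a-\eta\le3\Phi$. Since $\E(a-\eta)\ge\alpha/2$, another application of Cauchy--Schwarz shows that $a-\eta\ge\alpha/4$ with probability at least $\alpha^2/(144\,\E\Phi^2)$. This is substantial. By Markov's inequality, there is still a substantial probability that $a\ge\alpha/4$, that $\Phi=O(K^{O(1)})$, and that $\eta\le\sqrt{\E\eta}$. Fix such an $\omega$.

Let $X_0$ consist of the columns of $X$ that lie in at least $|Y|w/(2N)$ of the sets $E_y$ with $y\in Y$. For $X'=X_0$, the average of $\pi_y$ is at least $1/2$. By convexity and \eqref{eq:dense}, $a/8\le\eta+3\Phi|X_0|/N$. So $|X_0|/N$ is substantial.

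For $X'\subseteq X_0$ of size $\sigma N$, the average of $\pi_y$ is at least $\sigma/2$, and hence
\[
a\sigma^3/8\le\eta+3\Phi\sqrt{e(X')}.
\]
So $e(X')$ is substantial whenever $\sigma$ is. Moreover, at least $e(X')N/2$ columns of $X'$ have at least $e(X')N/2$ neighbors in $X'$. Starting from $X_0$, choose such a column and pass to its neighborhood, and do this $t$ times. This shows that a substantial fraction of the tuples in $X^t$ are pairwise adjacent.
\end{proof}

\subsection{The Shattered Set}

Under $\Pr_s$, each of the following events is negligible, for every choice of the indices and of the set $Q$ of $d+1$ points.
\begin{itemize}
\item[(E1)] For $1\le l\le s$ and a set $Q$ that omits $z_l$ and contains $z_{l+1},\dots,z_s$: the set $Q$ is $l$-clear but not typical for $y_l$.
\item[(E2)] For $1\le l\le s$ and $Q\supseteq\{z_1,\dots,z_s\}$: the set $Q$ is $(l-1)$-clear, but the rows with a zero at $z_l$ do not shatter $Q\setminus\{z_l\}$.
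\item[(E3)] For distinct $i,i',i''$: the points $x_i,x_{i'}$ are adjacent, but the rows with a zero at $x_{i''}$ do not shatter $(z,x_i,x_{i'})$.
\end{itemize}
For (E1), combine (i) with Lemmas~\ref{lem:typical} and~\ref{lem:transfer}.

For (E2), first work under $\Pr_l$. If $Q\setminus\{z_l\}$ is private to $y_l$, choose $2^d$ rows of its cell that shatter it, without looking at $z_l$. By (C1) and (ii), the probability that one of them has a one at $z_l$ is at most $2^{d+1}K^3/\lambda$. Now apply Lemma~\ref{lem:transfer}.

For (E3), choose $2^d$ shattering rows from a cell of $\cU_s$ that meets its set $G$. Then use (C1) and the fact that $x_{i''}$ is independent and uniform in $X$.

By Lemma~\ref{lem:clique}, there is thus a separated outcome in which $x_1,\dots,x_t$ are pairwise adjacent and none of (E1)--(E3) occurs. Fix one.

An \emph{$l$-face}, for $1\le l\le s$, is a set of $d$ points that omits $z_l$ and contains $z_{l+1},\dots,z_s$. We apply Ramsey's theorem once for each $l$ and each subset of $\{z_1,\dots,z_s\}$. For large enough $t$, this lets us keep $d+1$ of the points $x_i$ so that the following holds on the remaining points: whether an $l$-face is private to $y_l$ depends only on $l$ and on which $z_j$ it contains. Rename the kept points $x_1,\dots,x_{d+1}$.

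Suppose that some $l$-face is not private to $y_l$, and take $l$ as large as possible. Add one more $x_i$ to this face, obtaining a set $Q$. For $i>l$, the set $Q\setminus\{z_i\}$ is an $i$-face, so $Q$ is $l$-clear. Since (E1) does not occur, $Q$ is typical for $y_l$. But by our use of Ramsey's theorem, no face $Q\setminus\{x_i\}$ with $x_i\in Q$ is private to $y_l$. This contradicts Lemma~\ref{lem:someprivate}.

So every $l$-face is private to $y_l$, and $Q=\{z_1,\dots,z_s,x_1,x_2,x_3\}$ is $0$-clear. Since (E2) and (E3) do not occur, for each point of $Q$ the rows with a zero there shatter the other $d$ points. Hence every pattern on $Q$ that contains a zero is realized, and $y_*$ realizes the all-ones pattern. Thus $d+1$ columns are shattered. This contradiction proves Proposition~\ref{prop:descent}. \qed

\section{Lower Bounds and Non-Boolean Matrices}\label{app:lower}

\begin{lemma}\label{lem:count}
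Among any $2^e$ distinct Boolean $m\times n$ matrices, one requires linear circuits of size $\Omega(e/\log(mn))$.
\end{lemma}

\begin{proof}
We may restrict attention to sizes $m\le L\le O(mn)$. There are $2^{O(L\log(mn))}$ ways to wire a circuit of size at most $L$. For each wiring, the $mn$ matrix entries are polynomials of degree at most $L$ in at most $2L$ coefficients. By \cite{RBG}, $r$ polynomials of degree at most $\Delta$ in $u$ variables have at most $\binom{r\Delta+u}{u}$ zero-patterns. So each wiring computes at most $2^{O(L\log(mn))}$ Boolean matrices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The size is at least $m$, so assume $q\le n\le q^2$. Choose a prime $p\in[q/2,q]$ and a set $S\subseteq\mathbb F_p$ of size $\min\{p,\lfloor n/p\rfloor\}$. Index rows by the polynomials $g$ of degree less than $d$ over $\mathbb F_p$, and columns by $S\times\mathbb F_p$. Put ones at the points $(u,g(u))$, and pad with zeros. This matrix has $p^d|S|=\Omega(mn/q)$ ones, and no two rows share $d$ ones.

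Shattering $d+1$ columns requires two rows that share $d$ ones. So every matrix obtained by deleting ones has VC-dimension at most $d$, and Lemma~\ref{lem:count} applies.
\end{proof}

\textbf{Corruptions.} Corrupting at most $m^{1-1/d}$ entries in each column of the zero matrix produces $2^{\Omega(nm^{1-1/d})}$ matrices. By Lemma~\ref{lem:count}, one of them needs size $\Omega(nm^{1-1/d}/\log(mn))$.

\textbf{Square matrices.} Let $H_d$ be the incidence graph between the elements of $[d+1]$ and its subsets. If a bipartite graph has no copy of $H_d$, then it has no $K_{k,k}$ for $k=2^{d+1}$, and all its subgraphs have VC-dimension at most $d$. By Lemma~\ref{lem:count}, circuits of size $O(n^{2-1/d-\epsilon})$ for square matrices would force every such graph on $n+n$ vertices to have $O(n^{2-1/d-\epsilon}\log n)$ edges. For $d\ge3$, this is the $H_d$-free case of \cite[Conjecture~1]{JP}.

\begin{proof}[Proof of Corollary~\ref{cor:pollard}]
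The pseudodimension of $\mM$ is the VC-dimension of the Boolean matrix with columns $(x,u)\in[n]\times\R$ and entries $\mathbf 1[\mM_{yx}\ge u]$. We use the thresholding reduction of \cite{ABM}. Let $u_1\le\dots\le u_T$ list the values in column $x$, with repetitions if needed, and put $u_0=0$. Then
\[
\mM_{yx}v_x=\sum_{i=1}^T\mathbf 1[\mM_{yx}\ge u_i]\,(u_i-u_{i-1})v_x .
\]
So after $O(Tn)$ operations, $\mM v$ is a product with an $m\times Tn$ Boolean matrix of VC-dimension at most $d$. We have $\min\{Tn/m,m\}\ge T$. If $T\ge\log^Cm$, Theorem~\ref{thm:wide} gives time $O(T^{1-c}nm^{1-1/d})$, which dominates $Tn$ since $c\le1/2$. For smaller $T$, use Lemma~\ref{lem:basic}.

For the lower bound, take a matrix whose columns are nondecreasing, with $T$ values each, such that the $Tn$ values are algebraically independent. Its thresholded rows form a chain, so its pseudodimension is at most $1$. The entries of a matrix computed by $L$ gates lie in the field generated by $2L$ coefficients. Hence $2L\ge Tn$. For $T=m$, this rules out a bound of the form $nm^{1-1/d}\,\mathrm{polylog}(Tmn)$.
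\end{proof}

\end{document}
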